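\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\dH}{\,d\mathcal{H}^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Singularities through a gradient flow]{The singularities of the
unstable obstacle problem in $\R^3$ through a gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson, Shahgholian and Weiss proved that a solution of
$$\Delta u=-\chi_{\{u>0\}}\qquad\text{in }B_1\subset\R^3$$
has a unique blow-up limit at each singular point, and that after a rotation
this limit is a multiple of $x_1x_2$ or of $x_1^2+x_2^2-2x_3^2$. We give a
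short, self-contained proof. It includes the logarithmic rates, the existence
and stability of conical singularities, and the structure of the singular set.

Up to a small error, the quadratic part of $u$ follows the gradient of the
$L^1$-norm on harmonic quadratic forms. A Gaussian integral shows that, on
forms of unit length, this norm increases with the modulus of the determinant.
One differential inequality then gives the classification and the uniqueness
together.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the unstable obstacle problem
\begin{equation}\label{main}
\Delta u=-\chi_{\{u>0\}}\quad\text{in }B_1\subset\R^3,
\end{equation}
which comes from models of solid combustion and of composite membranes. Its
solutions need not have bounded second derivatives. We say that $x^0$ is
\emph{singular}, and write $x^0\in S^u$, if
$$
u(x^0)=|\nabla u(x^0)|=0\quad\text{and}\quad
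\limsup_{r\to0}\,r^{-2}\sup_{B_r(x^0)}|u|=\infty .
$$
This is the singular set that appears in the theorems of \cite{ASW} (see the
Appendix). At such a point one wants to understand
\begin{equation}\label{blowup}
\lim_{r\to0}\frac{u(x^0+rx)}{\sup_{B_r(x^0)}|u|}.
\end{equation}

We recall what is known. Monneau and Weiss \cite{MW} showed that all
subsequential limits in \eqref{blowup} are harmonic quadratic forms. Andersson
and Weiss \cite{AW} constructed a singular solution in the plane. Andersson,
Shahgholian and Weiss proved that the limit is unique in the plane
\cite{ASW2d}, and then settled the three-dimensional case in \cite{ASW}. Their
method was extended to singularities of codimension two in $\R^n$ in
\cite{ASWn}, and to more general right-hand sides by Minne \cite{Mi}, who uses
the coefficient estimates of \cite{ASW}. We know of no other approach to the
three-dimensional theorem. Our purpose is to give a simpler proof of all its
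parts.

\medskip
\noindent{\bf Main results} (cf.\ \cite{ASW}){\bf :}
{\em
\begin{enumerate}
\item[(i)] Both polynomials $\pm\big((x_1^2+x_2^2)/2-x_3^2\big)$ occur as the
limit \eqref{blowup} at a singular point (Theorem \ref{exist}).
\item[(ii)] The limit \eqref{blowup} exists at every $x^0\in S^u$. After a
rotation it is one of these two polynomials, and we write $x^0\in S^u_1$, or
it is $2x_1x_2$, and we write $x^0\in S^u_2$. The next term in the expansion
of $u$ converges as well (Theorem \ref{unique}).
\item[(iii)] The rate of convergence in \eqref{blowup} is $|\log r|^{-\beta}$
on $S^u_1$, for an absolute constant $\beta>0$, and $|\log r|^{-1/2}$ on
$S^u_2$ (Theorem \ref{unique}).
\item[(iv)] Near each point of $S^u_1$ the solution is strictly stable
(Theorem \ref{stable}).
\item[(v)] The points of $S_1^u$ are isolated in $S^u$, and $S^u_2$ lies
locally on a $C^1$-curve. Both statements are uniform under perturbation of
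$u$ (Theorem \ref{structure}).
\end{enumerate}}

The rates differ from those printed in \cite{ASW} in two respects. On $S^u_2$
the exponent is $1/2$ instead of any number below $1/4$. On $S^u_1$ our
constant depends on the scale at which the estimate starts. This dependence is
not displayed in \cite[Theorem 9.1]{ASW}, but we show in the Appendix that it
cannot be avoided.

\medskip
\noindent{\bf Discussion.}
From \cite{ASW2d,ASW} we take the plan of following the projection of
$u(x^0+rx)/r^2$ onto the harmonic quadratic forms, and of bounding the error by
the size of a sublevel set. In \cite{ASW} the change of the projection from $r$
to $r/2$ is found by expanding an auxiliary global solution in spherical
harmonics. Thirteen properties of the coefficients are established by power
series and asymptotic calculations (Theorems 4.5 and 4.7 there). They enter
three separate iterations, one for the classification and one for each type of
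limit.

We replace the calculations and the iterations by the following argument. Write
the projection as $\tau\,x\cdot Px$ with $|P|=1$, and use $-\log r$ as time.
Then $\tau$ grows linearly and
$$\tau\dot P=\nabla_\Sigma F(P)+O(\tau^{-1/2}),$$
where $\Sigma$ is the unit sphere of matrices and $F(P)$ is a multiple of the
$L^1$-norm of $x\cdot Px$. The only fact we need about $F|_\Sigma$ is that it
is a function of $\det P$ whose derivative has the sign of $\det P$. After a
Fourier transform this is the sign of an integrand (Lemma \ref{sign}). Hence
$\nabla_\Sigma F$ points in the direction of steepest descent of an explicit
angle $\theta(P)\in[0,\pi/6]$, and
$$|\dot P|+\dot\theta\le C\tau^{-3/2}.$$
So the path of $P$ has finite length. The unstable limit $x_1x_2$ is now the
easier case, because $\theta$ is maximal there. We do not use the monotonicity
formula, the $BMO$ estimate, the Remez-type inequality or the explicit global
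solutions on which \cite{ASW} relies.

Several of our tools are borrowed. Quadratic projections are differentiated
with respect to the scale in \cite{IMN}, and are followed along logarithmic
scales for other equations in \cite{CLW,DTW}. Subtracting a Taylor polynomial
from the Newtonian kernel is classical; see \cite{KM}, and \cite{KS,El} for
planar relatives of Lemma \ref{pot}. Computing an $L^1$-norm from a
characteristic function is familiar from Haagerup's work \cite{Ha}, and the
characteristic function of a Gaussian quadratic form is standard \cite{Im}.
Bounding the length of a trajectory by the drop of a Lyapunov function is
\L ojasiewicz's idea, although we do not need his inequality. The fixed point
argument in Section \ref{secexist} is that of \cite{AW,ASW}, and Section
\ref{secset} passes from uniform convergence to structure in the usual way, as
\cite{ASW} does. What we believe to be new is Section \ref{secfourier} and its
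use in Theorem \ref{unique}.

\medskip
\noindent{\bf Plan of the paper.}
In Section \ref{secback} we derive an exact differential equation for the
projection, and in Section \ref{secfourier} we study its leading term. Section
\ref{secgrowth} gives the growth of $u$, from which Section \ref{secexist}
deduces existence. Classification, uniqueness and rates are proved in Section
\ref{secunique}, stability in Section \ref{secstable}, and the structure of the
singular set in Section \ref{secset}. The Appendix compares our formulations
with those of \cite{ASW} and is not used in the proofs.

\section{Notation}

Let $\M$ be the space of symmetric trace-free $3\times3$ matrices, with inner
product $A:B=\tr(AB)$ and unit sphere $\Sigma$. The gradient in $\M$ is
$\nabla$, and its part tangent to $\Sigma$ is $\nabla_\Sigma$. The harmonic
quadratic forms are $p_A(x)=x\cdot Ax$ with $A\in\M$. We call $P\in\Sigma$ a
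\emph{cone} if its eigenvalues are $\pm(1,1,-2)/\sqrt6$, and a \emph{cross} if
they are $(1,-1,0)/\sqrt2$. We write $x=(x',x_3)$, $t^+=\max(t,0)$ and
$N(y)=1/(4\pi|y|)$.

A \emph{solution} is a bounded distributional solution of \eqref{main}. We use
the standard $W^{2,q}$ and $C^{1,\alpha}$ estimates for the Laplacian
\cite{GT}. In particular, uniform convergence of solutions implies convergence
in $C^1_{\rm loc}(B_1)$. Throughout, $u$ is a solution, $0<r\le1/4$, and
\begin{equation}\label{standing}
\inf_{A\in\M}\,\sup_{B_1}|u-p_A|\le M,\qquad x^0\in B_{1/2},\qquad
u(x^0)=|\nabla u(x^0)|=0 .
\end{equation}
One may take $M=\sup|u|$. Points outside $B_{1/2}$ are covered by translating
and rescaling. Constants $C$ depend only on $M$ unless we say otherwise, and
$c$ denotes positive absolute constants. We set $u_r(x)=u(x^0+rx)/r^2$ and
$$
A_r=\text{the trace-free part of }\ \frac1{2|B_r|}\int_{B_r(x^0)}D^2u,
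\qquad \tau_r=|A_r|,\qquad P_r=A_r/\tau_r ,
$$
the last when $\tau_r\ne0$. Thus $p_{A_r}$ is the projection $\Pi(u,r,x^0)$ of
\cite{ASW}. A dot stands for $-r\,d/dr$, the derivative with respect to
$-\log r$.

\section{Background from Potential Theory}\label{secback}

Let $f=\chi_{\{u>0\}}$, extended by zero outside $B_1$, and let
$$
k(x,y)=N(y-x)-N(y)+x\cdot\nabla N(y)
-\tfrac12\chi_{\{|y|>1\}}\,x\cdot D^2N(y)x .
$$
For $R\ge1$ and $|x|\le R$ we have, by Taylor's theorem in the second case,
\begin{equation}\label{kernel}
|k|+|\nabla_xk|\le C(R)
\begin{cases}|y|^{-2}+|y-x|^{-2},&|y|\le 2R,\\ |y|^{-4},&|y|>2R.\end{cases}
\end{equation}
The integral of the right-hand side over $y\in\R^3$ is bounded in terms of $R$.

\begin{lem}\label{pot}
The map $r\mapsto A_r$ is locally Lipschitz, and for almost every $r$
\begin{equation}\label{exact}
\dot A_r=\frac3{8\pi}\int_{\partial B_1}\chi_{\{u_r>0\}}(\xi)
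\big(\xi\otimes\xi-\tfrac13I\big)\dH(\xi).
\end{equation}
For $|x|\le1/(4r)$ we have
\begin{equation}\label{rep}
u_r(x)-p_{A_r}(x)=\int_{\R^3}k(x,y)f(x^0+ry)\,dy+h_r(x),
\end{equation}
where $h_r(0)=0$ and $|\nabla h_r(x)|\le Cr|x|^2$. In particular
\begin{equation}\label{close}
\|u_r-p_{A_r}\|_{C^1(\overline{B_1})}\le C .
\end{equation}
\end{lem}

\begin{proof}
The function $h=u-N*f$ is harmonic in $B_1$, and \eqref{standing} gives
$|D^3h|\le C$ in $B_{3/4}$. By Newton's theorem, the $C^{1,1}$-function
$N*\chi_{B_r}/|B_r|$ equals $N$ outside $B_r$ and has the form $a-b|y|^2$
inside. The trace-free part of its Hessian is therefore
$\chi_{\{|y|>r\}}D^2N$. Together with the mean value property of $D^2h$ this
yields
\begin{equation}\label{Aformula}
A_r=\frac12D^2h(x^0)+\frac12\int_{\{|y|>r\}}D^2N(y)f(x^0+y)\,dy .
\end{equation}
Since $D^2N(r\xi)=(3\xi\otimes\xi-I)/(4\pi r^3)$ for $|\xi|=1$, we obtain
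\eqref{exact}.

Next, a change of variables gives
$$u_r(x)=r^{-2}h(x^0+rx)+\int_{\R^3}N(y-x)f(x^0+ry)\,dy .$$
Subtract $u_r(0)+x\cdot\nabla u_r(0)$, which is zero, and subtract $p_{A_r}(x)$
in the form \eqref{Aformula}. The result is \eqref{rep}, where $h_r$ is
$r^{-2}h(x^0+rx)$ minus its second order Taylor polynomial at $x=0$. Finally,
\eqref{close} follows from \eqref{rep} and \eqref{kernel}.
\end{proof}

\begin{lem}\label{sublevel}
For $P\in\Sigma$ and $\epsilon>0$ we have
$\mathcal H^2(\partial B_1\cap\{|p_P|\le\epsilon\})\le4\pi\sqrt{3\epsilon}$.
\end{lem}

\begin{proof}
Up to rotation and sign, $P=\diag(a_1,a_2,-a_3)$ with $a_1,a_2\ge0$ and
$a_3=a_1+a_2\ge1/\sqrt2$. In terms of the height $z$ and the longitude $\phi$,
the area element is $dz\,d\phi$, and $p_P=b-(b+a_3)z^2$ with
$b=a_1\cos^2\phi+a_2\sin^2\phi\ge0$. For fixed $\phi$, the condition
$|p_P|\le\epsilon$ confines $z^2$ to an interval of length $3\epsilon$. Hence
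it confines $|z|$ to an interval of length $\sqrt{3\epsilon}$.
\end{proof}

\section{The Fourier Transform of a Quadratic Form}\label{secfourier}

For $A\in\M$ define
$$F(A)=\frac3{8\pi}\int_{\partial B_1}p_A^+\dH
=\frac3{16\pi}\int_{\partial B_1}|p_A|\dH .$$
The two expressions agree because $p_A$ has mean zero. So $F$ is a norm on
$\M$. For $A\neq0$ the zero set of $p_A$ in $\partial B_1$ is null. Hence $F$
is $C^1$ away from $0$, with
\begin{equation}\label{gradF}
\nabla F(A)=\frac3{8\pi}\int_{\partial B_1}\chi_{\{p_A>0\}}(\xi)
\big(\xi\otimes\xi-\tfrac13I\big)\dH(\xi).
\end{equation}
This is the right-hand side of \eqref{exact} with $p_A$ in place of $u_r$. The
next lemma is the reason for the symmetry of the blow-up limits.

\begin{lem}\label{sign}
There is an even function $\varphi\in C^1(\R)$ such that $F(P)=\varphi(\det P)$
for $P\in\Sigma$, and $\varphi'(d)>0$ for $d>0$.
\end{lem}

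\begin{proof}
Let $P\in\Sigma$ have eigenvalues $a_1,a_2,a_3$ and determinant $d$. Since
$\sum a_j=0$ and $\sum a_j^2=1$,
$$\zeta:=\prod_{j=1}^3(1-ita_j)=1+\frac{t^2}2+i\,t^3d .$$
Let $X$ be a standard Gaussian vector in $\R^3$ and let $Y=p_P(X)/2$. Then
$\mathbb E\,e^{itY}=\prod_j(1-ita_j)^{-1/2}=\zeta^{-1/2}$. The branch is the
principal one by continuity in $t$, because $\re\zeta>0$. Polar coordinates and
$\mathbb E|X|^2=3$ give $F(P)=\frac12\mathbb E|Y|$. From
$|Y|=\frac2\pi\int_0^\infty(1-\cos tY)\,t^{-2}dt$ and Tonelli's theorem we
conclude that
$$F(P)=\varphi(d):=\frac1\pi\int_0^\infty\frac{1-\re\zeta^{-1/2}}{t^2}\,dt .$$
This formula defines an even function of $d\in\R$. As $t|\zeta|^{-3/2}$ is
bounded by the integrable function $t(1+t^2/2)^{-3/2}$, we may differentiate
under the integral. Thus $\varphi\in C^1(\R)$ and
$$\varphi'(d)=\frac1{2\pi}\int_0^\infty t\,|\zeta|^{-3/2}
\sin\big(\tfrac32\arg\zeta\big)\,dt .$$
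If $d>0$, then $0<\arg\zeta<\pi/2$, and the integrand is positive.
\end{proof}

The characteristic polynomial of $P\in\Sigma$ is $\lambda^3-\lambda/2-d$, where
$d=\det P$. Its discriminant is $(1-54d^2)/2$. Hence $54d^2\le1$, with equality
exactly at the cones. As in the trigonometric solution of the cubic, we put
$$\theta(P)=\tfrac13\arccos\big(\sqrt{54}\,|\det P|\big)\in[0,\pi/6].$$
Then $\theta=0$ exactly at the cones, and $\theta=\pi/6$ exactly at the
crosses.

\begin{cor}\label{angle}
The function $\theta$ is Lipschitz on $\Sigma$. There are a continuous function
$g$ on $[0,\pi/6]$ and an absolute constant $\beta\in(0,1/4]$ such that:
\begin{enumerate}
\item[(i)] $g(0)=g(\pi/6)=0$, $g>0$ on $(0,\pi/6)$, and
$g(\theta)\ge2\beta\theta$ on $[0,\pi/8]$.
\item[(ii)] $|\nabla_\Sigma F|=g(\theta)$ on $\Sigma$.
\item[(iii)] On $\{0<\theta<\pi/6\}$ the function $\theta$ is smooth,
$|\nabla_\Sigma\theta|=1$, and
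$\nabla_\Sigma F=-g(\theta)\nabla_\Sigma\theta$.
\end{enumerate}
\end{cor}

\begin{proof}
On $\M$ we have $\det A=\frac13\tr A^3$, so
$V:=\nabla_\Sigma\det=P^2-\frac13I-3dP$. From $P^3=P/2+dI$ we get
$\tr P^4=1/2$, and hence $|V|^2=(1-54d^2)/6$. Therefore
$$\cos3\theta=\sqrt{54}\,|d|,\qquad\sin3\theta=\sqrt6\,|V| .$$
Both right-hand sides are Lipschitz in $P$, and so $\theta$ is Lipschitz. Where
$0<\theta<\pi/6$, differentiating the first identity gives
$\nabla_\Sigma\theta=-\sgn(d)\,V/|V|$. Since $\nabla_\Sigma F=\varphi'(d)V$,
all assertions follow from Lemma \ref{sign} with
\[
g(\theta)=\varphi'\Big(\frac{\cos3\theta}{\sqrt{54}}\Big)
\frac{\sin3\theta}{\sqrt6}.\qedhere
\]
\end{proof}

\section{Logarithmic Growth}\label{secgrowth}

Suppose that $\tau_r>0$. By \eqref{close}, the sets $\{u_r>0\}$ and
$\{p_{P_r}>0\}$ differ on $\partial B_1$ only where $|p_{P_r}|\le C/\tau_r$.
Comparing \eqref{exact} with \eqref{gradF} and using Lemma \ref{sublevel}, we
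find $|\dot A-\nabla F(P)|\le C\tau^{-1/2}$. Now
$\dot A=\dot\tau P+\tau\dot P$, and $\nabla F(P)=F(P)P+\nabla_\Sigma F(P)$ by
homogeneity. Taking components normal and tangent to $\Sigma$, we obtain,
almost everywhere on $\{\tau>0\}$,
\begin{equation}\label{ode}
|\dot\tau-F(P)|\le C\tau^{-1/2},\qquad
|\tau\dot P-\nabla_\Sigma F(P)|\le C\tau^{-1/2}.
\end{equation}

\begin{lem}\label{growth}
Let $\eta=\frac12\min_\Sigma F\in(0,1)$ and let $K=K(M)$ be sufficiently large.
Then $x^0$ is singular if and only if $\tau_s\ge K$ for some $s\le1/4$. In that
case $\eta\le\dot\tau\le2$ almost everywhere in $(0,s)$, and for $r\le s$ and
$a>0$
\begin{gather}
\tau_s+\eta\log(s/r)\le\tau_r\le\tau_s+2\log(s/r),\label{log}\\
\int_0^r\tau_\rho^{-1-a}\,\frac{d\rho}\rho\le\frac{\tau_r^{-a}}{a\eta}.
\label{tail}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{exact}, $|\dot\tau|\le|\dot A|\le2$. By \eqref{ode},
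$\dot\tau\ge\eta$ almost everywhere on $\{\tau>K/2\}$ if $K$ is large. So if
$\tau_s\ge K$, then $\tau_r$ cannot fall below $K$ as $r$ decreases, and
$\dot\tau\ge\eta$ almost everywhere in $(0,s)$. This gives \eqref{log}, and
\eqref{tail} follows by taking $\tau$ as the variable of integration. By
\eqref{close}, $x^0$ is singular exactly when $\tau_r$ is unbounded.
\end{proof}

\section{Existence of Conical Singularities}\label{secexist}

\begin{thm}\label{exist}
For every cone $P$ there is a solution $u$ with $x^0=0\in S^u$ and
$u_r/\tau_r\to p_P$ in $C^1(\overline{B_1})$ as $r\to0$.
\end{thm}

\begin{proof}
Let $L,\epsilon>0$ and $H_\epsilon(t)=\min(1,t^+/\epsilon)$. For
$v\in C^1(\overline{B_1})$ put
\begin{equation}\label{T}
T_Pv(x)=Lp_P(x)+\int_{B_1}\big(N(x-y)-N(y)\big)H_\epsilon(v(y))\,dy .
\end{equation}
The norm of $T_Pv-Lp_P$ in $W^{2,4}(B_1)$ is bounded by an absolute constant.
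Thus $T_P$ is a continuous map of $C^1(\overline{B_1})$ into a compact subset
of itself. It preserves the closed subspace of even functions that are
invariant under rotations about the axis of $P$. By Schauder's theorem it has a
fixed point $v_\epsilon$ in that subspace.

Along a sequence $\epsilon\to0$ we have $v_\epsilon\to u$ in $C^1$ and weakly
in $W^{2,4}$. Then $\Delta u=-1$ in $\{u>0\}$ and $\Delta u=0$ in $\{u<0\}$.
Also $\Delta u=0$ almost everywhere on $\{u=0\}$, as for every function in
$W^{2,4}$. So $u$ is a solution. It vanishes at $0$, and $\nabla u(0)=0$
because $u$ is even.

The $W^{2,4}$-bound shows that \eqref{standing} and $|A_{1/4}-LP|\le C$ hold
with $M$ and $C$ independent of $L$. For large $L$, Lemma \ref{growth}
therefore applies with $s=1/4$. By symmetry $A_r$ is a multiple of $P$. The
multiple is positive at $r=1/4$ and never vanishes, so $P_r=P$ for all $r$. The
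theorem now follows from \eqref{close}.
\end{proof}

\section{Classification and Uniqueness of Blow-up Limits}\label{secunique}

We write $\theta_r=\theta(P_r)$. For a harmonic quadratic form $p\ne0$ let
$$Z_p(x)=\int_{\{p>0\}}k(x,y)\,dy .$$

\begin{thm}\label{unique}
Let $K=K(M)$ be sufficiently large, and suppose that $\tau_s\ge K$ for some
$s\le1/4$. Then $P_0=\lim_{r\to0}P_r$ exists and is a cone or a cross. With
$p=p_{P_0}$ we have, for every $q<\infty$,
\begin{equation}\label{conv}
u_r/\tau_r\to p\ \text{ in }C^1(\overline{B_1}),\qquad
u_r-p_{A_r}\to Z_p\ \text{ in }W^{2,q}_{\rm loc}(\R^3).
\end{equation}
Moreover, the following estimates hold for $0<r\le s$.
\begin{enumerate}
\item[(i)] If $\theta_s\le\pi/12$, then $P_0$ is a cone and
$$|P_r-P_0|\le\big(\theta_s+C\tau_s^{-1/2}\big)
\Big(\frac{\tau_s}{\tau_r}\Big)^\beta
\le C\tau_s^\beta\Big(K+\log\frac sr\Big)^{-\beta}.$$
\item[(ii)] If $P_0$ is a cross, then
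$$|P_r-P_0|\le C\tau_r^{-1/2}\le C\Big(K+\log\frac sr\Big)^{-1/2}.$$
\end{enumerate}
\end{thm}

By Lemma \ref{growth} the theorem applies at every singular point. If $P_0$ is
a cone, then (i) applies for all small $s$. By \eqref{close}, the quotient in
\eqref{blowup} differs from $p/\sup_{B_1}|p|$ by at most
$C(|P_r-P_0|+1/\tau_r)$. So the theorem contains the main results (ii) and
(iii).

\begin{proof}
The functions $P_r$ and $\theta_r$ are locally Lipschitz on $(0,s]$. We claim
that almost everywhere
\begin{equation}\label{two}
\tau|\dot P|\le g(\theta)+C\tau^{-1/2},\qquad
\tau\dot\theta\le-g(\theta)+C\tau^{-1/2}.
\end{equation}
The first inequality follows from \eqref{ode} and Corollary \ref{angle}(ii).
Where $0<\theta_r<\pi/6$, the second follows from \eqref{ode} and Corollary
\ref{angle}(iii). At all other $r$ the function $\theta_r$ has an extremum, so
$\dot\theta=0=g(\theta)$ whenever the derivative exists.

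Adding the two inequalities gives
$$|\dot P|+\dot\theta\le C\tau^{-3/2}.$$
Since $\theta$ is bounded, \eqref{tail} shows that the path $P_r$ has finite
length. Hence $P_0$ exists, and with $\theta_0=\theta(P_0)$
\begin{equation}\label{length}
|P_r-P_0|\le\theta_r-\theta_0+C\tau_r^{-1/2}.
\end{equation}
Suppose that $g(\theta_0)>0$. Then \eqref{two} and $\dot\tau\le2$ give
$\dot\theta\le-\frac14g(\theta_0)\,\dot\tau/\tau$ for small $r$. This is
impossible, because $\theta$ is bounded and $\log\tau_r\to\infty$. Thus
$\theta_0\in\{0,\pi/6\}$, that is, $P_0$ is a cone or a cross.

If $P_0$ is a cross, then $\theta_r\le\theta_0$, and \eqref{length} is (ii).

Now let $\theta_s\le\pi/12$. By \eqref{two} and \eqref{tail},
$\theta_r\le\theta_s+CK^{-1/2}\le\pi/8$ for all $r\le s$, provided $K$ is
large. Hence $\theta_0=0$ and $g(\theta_r)\ge2\beta\theta_r$, so that
$$
(\tau^\beta\theta)\,\dot{}\;
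=\tau^{\beta-1}\big(\beta\dot\tau\theta+\tau\dot\theta\big)
\le C\tau^{\beta-3/2}.
$$
By \eqref{tail},
$\tau_r^\beta\theta_r\le\tau_s^\beta(\theta_s+C\tau_s^{-1/2})$. Inserting this
in \eqref{length} proves (i). In both (i) and (ii), the last inequality comes
from \eqref{log}.

The first limit in \eqref{conv} follows from \eqref{close}. Since
$u(x^0+ry)=r^2|y|^2u_{r|y|}(y/|y|)$, it implies that
$f(x^0+ry)\to\chi_{\{p>0\}}(y)$ whenever $p(y)\ne0$. By \eqref{rep},
\eqref{kernel} and dominated convergence, $u_r-p_{A_r}\to Z_p$ pointwise and
locally boundedly. The Laplacians converge in $L^q_{\rm loc}$, so the interior
$W^{2,q}$-estimate gives the second limit.
\end{proof}

The estimates persist when $u$ and $x^0$ are perturbed.

\begin{cor}\label{uniform}
Let $x^0\in S^u_i$, where $i\in\{1,2\}$, and let $\epsilon\in(0,1)$. There are
$s\in(0,1/4)$ and $\delta\in(0,s/2)$ with the following property. Let $v$ be a
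solution with $\sup_{B_1}|v-u|<\delta$, and let $y\in B_\delta(x^0)$ satisfy
$v(y)=|\nabla v(y)|=0$. If $i=2$, assume also that $y\in S^v_2$. Then
$y\in S^v_i$, the limit matrix $P^y$ of $v$ at $y$ satisfies
$|P^y-P_0|\le\epsilon$, and for $0<r\le s$
\begin{equation}\label{modulus}
\Big\|\frac{v(y+r\,\cdot)}{r^2\tau_r(v,y)}-p_{P^y}\Big\|_{C^1(\overline{B_1})}
\le\omega(r):=\epsilon\Big(\frac{\log s}{\log r}\Big)^\beta .
\end{equation}
\end{cor}

\begin{proof}
Let $\kappa>0$ be small. By Theorem \ref{unique} and \eqref{log} we can choose
$s$ such that
$$\tau_s^{-1/2}<\kappa,\qquad\tau_s<3|\log s|,\qquad|P_s-P_0|<\kappa,
\qquad\text{and }\theta_s<\kappa\text{ if }i=1 .$$
By the divergence theorem, $A_s$ is an integral of first derivatives over a
sphere. So for small $\delta$ these inequalities remain true when
$\tau_s,P_s,\theta_s$ are computed for $(v,y)$. From now on $\tau_r$ and $P_r$,
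for $r>0$, refer to $(v,y)$. Theorem \ref{unique}, with $M+1$ in place of $M$,
gives $y\in S^v_i$ and
$$|P_r-P^y|+1/\tau_r\le C\kappa(\tau_s/\tau_r)^\beta .$$
By \eqref{log},
$$\frac{\tau_r}{\tau_s}\ge1+\frac{\eta\log(s/r)}{3|\log s|}
\ge\frac\eta3\,\frac{\log r}{\log s}.$$
In view of \eqref{close}, it suffices to take $\kappa$ to be a small multiple
of $\epsilon$.
\end{proof}

\section{Stability of the Cones}\label{secstable}

\begin{thm}\label{stable}
Let $x^0\in S^u_1$. For all small $s$ and all $w\in W^{1,2}_0(B_s(x^0))$,
$$
\int_{B_s(x^0)}|\nabla w|^2
-\int_{B_s(x^0)\cap\{u=0\}}\frac{w^2}{|\nabla u|}\dH
\ge\frac12\int_{B_s(x^0)}|\nabla w|^2 .
$$
\end{thm}

The left-hand side is the second variation of the energy
$\int(\frac12|\nabla u|^2-u^+)$, and the inequality is invariant under scaling.
So for $u$ as in Theorem \ref{exist}, the function $u_s$ is a strictly stable
solution in $B_1$ which does not belong to $C^{1,1}(B_{1/2})$.

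\begin{proof}
Translate $x^0$ to the origin and let $p=p_{P_0}$. As $P_0$ is invertible,
$|\nabla p(x)|\ge c|x|$. By \eqref{conv}, for small $s$ and $0<|x|\le s$,
$$\big|\nabla u(x)/\tau_{|x|}-\nabla p(x)\big|\le\tfrac12|\nabla p(x)| .$$
Hence $|\nabla u|\ge c\tau_s|x|$, and $\nu=\nabla u/|\nabla u|$ satisfies
$\nu\cdot\nabla p\ge c|x|$. In $B_s\setminus\{0\}$ the set $\Gamma=\{u=0\}$ is
thus a $C^1$-surface, and it bounds $\{u<0\}$ with outer normal $\nu$. For
$w\in C_c^\infty(B_s\setminus\{0\})$ the divergence theorem gives
\begin{align*}
c\tau_s\int_\Gamma\frac{w^2}{|\nabla u|}\dH
&\le\int_\Gamma w^2\,\frac{\nabla p\cdot\nu}{|x|^2}\dH
=\int_{\{u<0\}}\operatorname{div}\Big(w^2\frac{\nabla p}{|x|^2}\Big)\\
&\le C\int_{B_s}\Big(\frac{w^2}{|x|^2}+|\nabla w|^2\Big)
\le C\int_{B_s}|\nabla w|^2 .
\end{align*}
The last step is Hardy's inequality $\int w^2/|x|^2\le4\int|\nabla w|^2$. Such
functions $w$ are dense in $W_0^{1,2}(B_s)$, so the estimate extends to that
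space by Fatou's lemma. Finally, $\tau_s\to\infty$ as $s\to0$.
\end{proof}

\section{The Singular Set and the Free Boundary}\label{secset}

We use Whitney's extension theorem in the following form \cite{Gl}. Let
$\omega$ be a concave modulus of continuity and $J\subset[-\delta,\delta]$.
Suppose that $\gamma,m:J\to\R^2$ are bounded by $L$, and that for $t\neq t'$ in
$J$
\begin{equation}\label{whitney}
\Big|\frac{\gamma(t')-\gamma(t)}{t'-t}-m(t)\Big|\le L\,\omega(|t'-t|).
\end{equation}
(Exchanging $t$ and $t'$ shows that $|m(t')-m(t)|\le2L\,\omega(|t'-t|)$.) Then
$\gamma$ extends to $[-\delta,\delta]$ with $C^{1,\omega}$-norm bounded in terms
of $L$, $\omega$ and $\delta$. The function $\omega$ in \eqref{modulus} is
concave on $(0,s]$, because $|\log s|>1+\beta$.

\begin{thm}\label{structure}
Let $x^0\in S^u$. There is $\delta>0$ such that the following holds for all
solutions $v$ with $\sup_{B_1}|v-u|<\delta$, and in particular for $v=u$.
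\begin{enumerate}
\item[(i)] If $x^0\in S_1^u$, then $\{v=|\nabla v|=0\}\cap B_\delta(x^0)$
contains at most one point.
\item[(ii)] If $x^0\in S_2^u$, then $S^v_2\cap B_\delta(x^0)$ lies on the graph
of a $C^1$-map $\gamma_v:[-\delta,\delta]\to\R^2$ over the line
$x^0+\ker P_0$. The maps $\gamma_v$ form a relatively compact subset of $C^1$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Corollary \ref{uniform} with a small $\epsilon$. Let $y\ne z$ be two
points of the set in question, and write $z-y=re$ with $|e|=1$ and $0<r<s$.
Since $\nabla v(z)=0$, estimate \eqref{modulus} gives
\begin{equation}\label{chord}
|P^ye|\le\omega(r)\le\epsilon .
\end{equation}
In case (i), $P^y$ is a cone and $|P^ye|\ge1/\sqrt6$. This is a contradiction.

In case (ii), choose coordinates with origin $x^0$ in which $\ker P_0$ is the
$x_3$-axis. The cross $P^y$ is $\epsilon$-close to $P_0$. Its kernel is
therefore spanned by a vector $(m,1)$, where $m=m(y)\in\R^2$ and
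$|m|\le C\epsilon$. Moreover $\dist(e,\ker P^y)=\sqrt2\,|P^ye|$. Writing
$e=(e',e_3)$, we obtain from \eqref{chord} that
$$|e'-e_3m|\le C\omega(r),\qquad\text{and hence}\qquad|e_3|\ge1/2 .$$
Thus the set is a graph $\{(\gamma(t),t):t\in J\}$, and
$\omega(r)\le2\omega(|z_3-y_3|)$ by concavity. Dividing by $|e_3|$ gives
\eqref{whitney}, with $L$ independent of $v$. The extension theorem and the
Arzel\`a--Ascoli theorem finish the proof.
\end{proof}

Estimate \eqref{modulus} also gives the description of the free boundary in
\cite[Corollaries 9.2 and 12.3]{ASW}.

\begin{cor}
Fix $\Lambda>0$. Let $v$ and $y$ be as in Corollary \ref{uniform}, with
$\epsilon$ small in terms of $\Lambda$. In suitable orthonormal coordinates
centred at $y$, the set $\{v=0\}$ coincides with the union of two graphs:
\begin{enumerate}
\item[(i)] $x_3=\pm|x'|/\sqrt2+\psi_\pm(x')$, in $B_{s/2}$, if $i=1$;
\item[(ii)] $x_1=\psi_+(x_2,x_3)$ and $x_2=\psi_-(x_1,x_3)$, in
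$B_{s/2}\cap\{|x_3|<\Lambda|x'|\}$, if $i=2$.
\end{enumerate}
The functions $\psi_\pm$ are $C^1$ and vanish at $0$ together with their
gradients. As $(v,y)$ varies they form a relatively compact subset of $C^1$.
\end{cor}

\begin{proof}
Here $C$ may depend on $\Lambda$. Choose coordinates in which $p=p_{P^y}$ is a
multiple of $|x'|^2-2x_3^2$ or of $x_1x_2$. Consider the shell
$1/4\le|x|\le1$, intersected in case (ii) with $\{|x_3|\le4\Lambda|x'|\}$.
There $\{p=0\}$ consists of disjoint smooth sheets, and on each of them the
derivative of $p$ in the direction of the graph is bounded away from zero. By
\eqref{modulus} and the implicit function theorem, the zero set of
$v(y+r\,\cdot)$ in a slightly smaller region consists of one graph for each
sheet, at $C^1$-distance at most $C\omega(r)$ from it. Scaling back, we obtain
functions $\psi=\psi_\pm$ which are $C^1$ away from $0$ and satisfy
$$|\psi(\xi)|/|\xi|+|\nabla\psi(\xi)|\le C\omega(|\xi|).$$
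In case (ii) they are defined on the double sector $|\xi_2|<3\Lambda|\xi_1|$.
We extend them by multiplying with a cut-off that is homogeneous of degree zero
and equals $1$ for $|\xi_2|\le2\Lambda|\xi_1|$. This preserves the bound and
does not change the graphs in $\{|x_3|<\Lambda|x'|\}$. The bound gives
differentiability at $0$ and equicontinuity of the gradients there. Away from
$0$, equicontinuity follows from the uniform $C^{1,\alpha}$-bound for $v$.
\end{proof}

\section{Appendix}

We compare our statements with those of \cite{ASW}.

\medskip
\noindent{\em The singular set.}
In \cite[Sections 3, 8 and 12]{ASW}, a point with $u=|\nabla u|=0$ is singular
if
$$\Phi(r)=\int_{B_1}\big(|\nabla u_r|^2-2u_r^+\big)
-2\int_{\partial B_1}u_r^2\dH\to-\infty\quad\text{as }r\to0 .$$
By Green's formula, $\int_{B_1}|\nabla w|^2-2\int_{\partial B_1}w^2$ does not
change when a harmonic quadratic form is added to $w$. So \eqref{close} gives
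$\Phi(r)=-2\int_{B_1}p_{A_r}^+ +O(1)$, and the integral is comparable to
$\tau_r$. By Lemma \ref{growth} the two definitions agree.

\medskip
\noindent{\em Normalizations.}
In \cite{ASW} quadratic forms are normalized by their supremum on $B_1$, which
only changes constants. The parameter $\delta^A$ used there satisfies
$\tan\theta=2\delta^A/\sqrt3$.

\medskip
\noindent{\em The functions $Z_p$.}
Let $p=p_P$. The definition of $k$ and Newton's theorem give
$\Delta Z_p=-\chi_{\{p>0\}}$, $Z_p(0)=|\nabla Z_p(0)|=0$ and $\Pi(Z_p,1)=0$. A
change of variables gives
$$Z_p(Rx)=R^2\big(Z_p(x)-p_{\nabla F(P)}(x)\log R\big)\quad\text{for }R>0,$$
so $Z_p=o(|x|^3)$ at infinity. These are the properties that define $Z_p$ in
\cite{ASW}.

The hypothesis of \cite[Theorem 11.1]{ASW} is that $u_r-p_{A_r}\to Z_p$ along a
sequence, where $P$ is a cross. At a point that is not singular, every such
limit is $O(|x|^2)$ near $0$, and by the last formula $Z_p$ is not. So the
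point is singular and Theorem \ref{unique} applies. Since $\Delta Z_p$
determines $\{p>0\}$, we have $P_0=P$.

\medskip
\noindent{\em The factor $\tau_s^\beta$ in Theorem \ref{unique}(i) cannot be
omitted.}
Take a continuous path $Q_\lambda\in\Sigma$, $-1\le\lambda\le1$, whose
endpoints are cones with $\det Q_{\pm1}=\pm1/\sqrt{54}$. Fix $\rho<1/4$. Let
$$D(v)=\det A_\rho(v,0)-|A_\rho(v,0)|^3/\sqrt{108},$$
which is continuous on $C^1(\overline{B_1})$ when $A_\rho$ is written as a
boundary integral. With $T$ as in \eqref{T}, apply the fixed point argument of
Theorem \ref{exist} to the map
$$(v,\lambda)\mapsto\big(T_{Q_\lambda}v,\
\max(-1,\min(1,\lambda-D(v)))\big)$$
on pairs with $v$ even and $|\lambda|\le1$. For a large absolute constant $L$
we obtain a number $\lambda$ and a solution $u$, singular at $0$, with
$|u|\le L+C$ and $|A_{1/4}-LQ_\lambda|\le C$. Moreover, either $D(u)=0$, or
$\lambda=\pm1$ and $\pm D(u)<0$. The second case cannot occur: for
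$\lambda=\pm1$, Theorem \ref{unique}(i) gives
$|P_\rho-Q_{\pm1}|\le CL^{-1/2}$, and so $\pm D(u)>0$. Thus $D(u)=0$, which
implies $\theta_\rho=\pi/12$.

By Theorem \ref{unique}(i), $\theta_r\to0$. So for any given $a\in(0,\pi/12]$
there is $s\le\rho$ with $\theta_s=a$. Now let $\rho\to0$. The solutions remain
uniformly bounded, $\tau_s\to\infty$ by \eqref{log}, and
$|\dot\theta|\le C/\tau$ by \eqref{ode}. Hence $\theta_{\mu s}\to a$ for every
fixed $\mu\in(0,1)$. Since $|P_r-P_0|\ge c\theta_r$, no bound
$C(K+\log(s/r))^{-\beta}$ can hold with constants that depend only on a bound
for $|u|$.

\end{document}
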